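# Constructing arbitrary spatio-temporal patterns with Neural Cellular Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural Cellular Automata (NCA) have been trained to morph approximately through particular sequences of images. We prove that the same architecture, with only identity and Laplacian kernels, can morph exactly through any sequence. For a generic sequence of $M\le S^2$ target images on a periodic $S\times S$ lattice, $\Theta(S\sqrt M)$ channels are necessary and sufficient, and no such sequence needs more than $O(S\sqrt M+S\log S)$. With high probability every image appears at its scheduled step and the last one persists for ever. The same NCA reaches the last image, up to a lattice symmetry, in finite time from almost every initial state. We also show that no NCA on a compact box of states reaches a non-uniform image from every initial state. This proves a conjecture of Richardson, Antal, Blythe and Schumacher on global attractors, and shows that, up to symmetry, it fails once a set of measure zero is discarded. Our weights are constructed explicitly, and we make no claim about training.

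## Author Summary

Identical cells that talk only to their neighbours can build elaborate shapes. Neural Cellular Automata model this with a small neural network shared by all cells. When such a model fails to reproduce a pattern, it has been unclear whether the fault lies with the training or with the model. We show that the model can reproduce any sequence of pictures, and we work out how much memory each cell needs. The cells need no boundary, compass or shared clock. They use the random timing of their own updates to agree on a coordinate system. They can also rebuild the final picture from almost any starting point.

## 1 Introduction

NCA were introduced to grow and repair a single image [1]. Richardson et al. [2] extended them to time series, and trained one local rule to carry an initial image through an intermediate image to a stable final one. They noted that the existence of such a rule is not known in advance. In their experiments accuracy improved with the number of channels, symmetric kernels cost accuracy, and small perturbations of the input could destroy the final image. They also conjectured that, without boundary effects, a fixed pattern cannot be a global attractor.

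Related work on this architecture is mostly empirical. Trained isotropic NCA can use random updates to break symmetry [3], and damaged NCA can settle into secondary modes [4]. Zuo et al. [5] prove a mean-square stability criterion for scalar linear rules with random masks. General representation theorems concern other models. Convolutional networks can represent a given cellular automaton [6], but this presupposes a suitable automaton. Convolutional flows are universal approximators [7], but that result uses time-dependent weights and zero padding, and fails for periodic boundaries. We know of no earlier theorem that says which image sequences an NCA can generate, or at what size.

Here we answer both questions and settle the conjecture. The construction draws on distributed computing, where self-repairing rules are known for one-dimensional patterns [8] and for leader election among finite-state cells [9]. We borrow local checking with global reset [10], random bits taken from the update schedule [11], row-by-row pattern matching [12], and the storage of a table of size $n$ in about $\sqrt n$ neurons [13]. The new work lies in fitting the whole task into one isotropic layer of optimal order, and in proving convergence from real-valued states, which Boolean arguments do not cover.

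Section 2 defines the model and builds the network. Section 3.1 proves that it morphs exactly and gives the lower bounds. Section 3.2 treats stability, and Section 4 discusses limitations. Three probabilistic estimates are proved in S1 Appendix.

## 2 Model and methods

### 2.1 Model details and parameters

We use the model of [2], with periodic boundaries.

**A: System state.** The lattice is $\Lambda=\mathbb Z_S^2$ with $S\ge5$. Distances are in the maximum norm, and $B(u)$ is the $3\times3$ block centred at $u$. The state space is $\mathcal X=[0,1]^{S\times S\times C}$. Of the $C$ channels, $C_0$ are observable. An *image* is a map $y:\Lambda\to[0,1]^{C_0}$.

Let $G$ be the group of the $8S^2$ maps $u\mapsto ru+a$, where $a\in\Lambda$ and $r$ is one of the eight symmetries of the square. Write $\operatorname{Aut}(y)=\{g\in G:y\circ g=y\}$.

**B: Convolution kernels.** The perception vector $z(u)$ contains the identity and Laplacian kernels of [2], applied to each channel. Equivalently, for each channel $w$ a cell sees $w(u)$ and

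$$Aw(u)=2\sum_{\text{edge neighbours }v}w(v)+\sum_{\text{corner neighbours }v}w(v),$$

since $A=4\,\mathrm{Laplacian}+12\,\mathrm{identity}$. Any further kernels may be given weight zero.

**C: Neural network.** There is one hidden layer of $4C$ relu units, with no hidden bias:

$$F(z)=W_1\operatorname{relu}(W_2z)+v.$$

**D: Stochastic mask.** The update is

$$x^{(n+1)}(u)=x^{(n)}(u)+\sigma^{(n)}(u)\,F\big(z^{(n)}(u)\big).$$

The masks are independent across cells and steps, and equal $1$ with probability $q=1-p\in(0,1)$. All channels of a cell share one mask, as in Algorithm 1 of [2].

**The task.** We are given an input $y^0$ and targets $y^1,\dots,y^M$, with $1\le M\le S^2$. Constants in $O(\cdot)$ depend only on $p$ and $C_0$.

A *test* compares one observable channel with a threshold, and so turns an image into a binary *plane*. Let $\kappa$ be the least number of tests whose planes of $y^0$ jointly have symmetry group $\operatorname{Aut}(y^0)$. While the joint group is too large, a further test can cut it to a proper subgroup. Hence

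$$\kappa\le\log_2(8S^2).$$

For almost every $y^0$, one test isolates a single pixel and leaves eight symmetries, so $\kappa\le4$. For inputs of fixed bit depth, $\kappa$ is also bounded independently of $S$.

### 2.2 Construction techniques

The cells will elect a leader, build coordinates around it, align these with the input, and read the targets from a table. A local check restarts the process if the coordinates are inconsistent. We write $w\leftarrow\cdots$ for the value that channel $w$ takes when its cell updates.

#### 2.2.1 Gates

One channel obeys $s\leftarrow1$, using the output bias, and supplies all constant terms. Each observable channel $x_c$ has a buffer $\beta_c\leftarrow x_c$. Every other channel, including the observables, takes the value

$$\operatorname{clamp}(\lambda)=\operatorname{relu}(\lambda)-\operatorname{relu}(\lambda-s)=\min(\max(\lambda,0),s)$$

for some linear form $\lambda$ in the perception vector. One more relu unit per channel subtracts the old value. Thus $3C$ units suffice, and $\mathcal X$ is mapped into itself.

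A *gate* is a channel with $\lambda=\Gamma(\ell-s/2)$. Here $\Gamma$ is a large even integer, and $\ell$ is an integer combination of $s$, the cell's gates and the $A$-sums of gates. When $s=1$ and these gates are binary, the new value is the truth value $[\ell\ge1]$. One gate can therefore compute an AND or OR of many bits, compare a binary number with a constant, or detect a bit anywhere in $B(u)$.

A *latch* for a bit $w$, controlled by a bit $T$, is the pair of gates

$$w'\leftarrow w\wedge\neg T,\qquad w''\leftarrow T\wedge(w'\vee w'').$$

Once $T$ is on for good, $w''$ is constant after one update. It holds the value of $w$ read at the last update with $T$ off, if there was one.

We include the gate $s'\leftarrow s$ and use it to latch the $\kappa$ tests. For each test choose integers $a\ge1$ and $a'\ge0$ such that $ay^0_c(u)-a'$ is at least $1$ on pixels that pass and at most $0$ on the others. The first gate of its latch has $\ell=a\beta_c-a's-as'$. These are the only gates that read buffers, and they output $0$ whenever $s=s'=1$.

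Call a state *digital* if $s=s'=1$ everywhere and all gates are binary. Digital states remain digital.

Suppose that we start from $y^0$ with hidden channels zero. A cell's first update sets $s=1$, fills its buffers and leaves its gates at zero. The next two latch the planes of $y^0$. All gates are binary throughout.

#### 2.2.2 Progress under the mask

From a given starting step, define the *progress* $e(u)$ by setting it to zero initially and applying

$$e(u)\leftarrow1+\min_{v\in B(u)}e(v).$$

Induction on the steps gives the following facts.

- A cell has updated at least $e(u)$ times. The minimum progress is superadditive over consecutive time intervals.
- In a feed-forward circuit of gates with constant inputs, layer $k$ has its final value at $u$ once $e(u)\ge k$.
- A bit that spreads by taking the OR over blocks, from a cell that holds or supplies a $1$, has reached all cells once $\min e\ge S$.

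Random updating slows progress only by a constant factor, as in [14].

**Lemma 1.** *After $n$ steps, $\mathbb P(\min_u e(u)<qn/12)\le S^2\exp(-qn/4)$.*

Put $D=c_0S$, for a large integer $c_0$, and $\tau=\lceil12D/q\rceil$. A *window* is an interval of $\tau$ steps. It is *good* if every cell makes progress at least $D$ in it. By Lemma 1, a window is bad with probability at most $S^2\exp(-3D)$.

#### 2.2.3 Control channels

Each rule below is a single gate. We describe their behaviour on digital states.

**Counter.** Each cell has a binary counter $N$, whose maximum $N_{\max}$ has all bits equal to $1$. Bit $i$ takes the OR of three auxiliary gates:

- bit $i$ is $1$ and some lower bit is $0$;
- bit $i$ is $0$ and all lower bits are $1$;
- all bits are $1$.

Two updates therefore send $N$ to $\min(N+1,N_{\max})$. If the bits and auxiliary gates start at zero, then $k$ updates give $N=\min(\lfloor k/2\rfloor,N_{\max})$. From any start they give at least this value.

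There are *flags* $T_j\leftarrow[N\ge\theta_j]$ for $0\le j\le\nu$, and $T_{\rm end}\leftarrow[N=N_{\max}]$.

**Alarm.** Given the check bit OK defined in Section 2.2.4, put

$$R_0\leftarrow T_{\rm end}\wedge\neg\mathrm{OK},\qquad R_k\leftarrow\Big[\sum_{k'<k}(R_{k'}+AR_{k'})\ge1\Big]\quad(1\le k\le2\tau).$$

A cell *fires* when an update sets $R_0$ to $1$. It is *alarmed* when some $R_k$ is on. We AND every counter gate and flag with "not alarmed", so an update in an alarmed cell clears them all.

**Floods.** A *flood* of a bit $w$ in stage $j\in\{1,\dots,\nu\}$ is the gate

$$E\leftarrow T_j\wedge[w+E+AE\ge1].$$

Suppose that $T_j$ is on everywhere and $w$ no longer changes. After one good window, $E$ no longer changes either. If $E$ was zero until $w$ settled, its final value is the OR of $w$ over the lattice.

**Identifiers.** Each cell has a bit $b\leftarrow1-b$. A shift register holds its last $L$ readings of $Ab$, each stored as the twelve bits $[Ab\ge k]$, $1\le k\le12$. The cell's *identifier* is this register, latched by $T_0$.

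**Lemma 2.** *Start from a digital state. Fix cells $u\ne u'$ and steps $n,n'$. The probability that $u$ has updated at least $L$ times by step $n$, and that its register then equals that of $u'$ at step $n'$, is at most $\rho^{L-1}$, where $\rho=\max(p,q)$.*

Call a digital state *fresh* if $R_0$, the flags and the floods are zero everywhere, and each counter was cleared at most $\tau$ updates ago. Put $J=\lceil(2\tau+1)/D\rceil$.

**Lemma 3.** *Start from a digital state.*

1. *If no cell fires during $J$ consecutive good windows, no cell is alarmed at their end.*
2. *If a cell fires and the next two windows are good, the state at their end is fresh.*

*Proof.* Let the *level* of a cell be the least $k$ with $R_k=1$, or $\infty$ if there is none. Firing sets the level to $0$. Any other update sets it to one plus the minimum level in the block, with values above $2\tau$ replaced by $\infty$. Without firing, the level is therefore at least the progress. This proves part 1.

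For part 2, count steps and progress from just after the firing at $u_0$. We claim that at step $k\le2\tau$, every cell with $e(u)\ge\operatorname{dist}(u,u_0)$ has level at most $k$. This holds at $k=0$. A cell that does not update keeps its level and progress. If $u$ updates and then satisfies the inequality, the cell of $B(u)$ closest to $u_0$ satisfied it one step earlier. The claim follows by induction.

All cells are thus alarmed throughout the second window. A cell's first update in that window clears its counter and flags. Its second clears $R_0$ and the floods, and later updates keep all of these at zero. ∎

#### 2.2.4 The frame circuit

A *frame* consists of bits $X_i,Y_j$ for $i,j\in\mathbb Z_S$. It is *valid* if there is an $f\in G$ such that, in each cell $u$, exactly the bits $X_i$ and $Y_j$ with $(i,j)=f(u)$ are on. We now build a feed-forward circuit of local gates and floods that produces a valid frame from distinct identifiers.

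**Electing one cell from a nonempty set.** Split the identifiers into digits of $\lfloor\log_2S\rfloor$ bits. For each digit in turn, flood the $S-1$ bits "I am a candidate and my digit is at least $k$". A candidate withdraws if these reveal a digit larger than its own. Exactly one cell survives. Each digit uses $O(S)$ gates and one flood stage.

**A frame from three cells.** Suppose that $o$, $o+v_1$ and $o+v_2$ are marked in separate channels, where $v_1,v_2$ are perpendicular unit vectors. For a channel $w$ marking a single cell, $Aw\ge2$ identifies that cell's edge neighbours. We can thus mark $o+v_1+v_2$, the common edge neighbour of $o+v_1$ and $o+v_2$ other than $o$.

Two marked edge-adjacent cells $P_0,P_1$ determine a line: $P_{k+1}$ is the unique edge neighbour of $P_k$ outside $B(P_{k-1})$. Marking these cells in separate channels and taking their OR marks the line.

Our four cells give in this way the lines $X_0,X_1$ parallel to $v_2$, and $Y_0,Y_1$ parallel to $v_1$. Let $X_{i+1}$ mark the cells adjacent to $X_i$ that lie in neither $X_i$ nor $X_{i-1}$, and define $Y_{j+1}$ likewise. This is a valid frame with $f(o+iv_1+jv_2)=(i,j)$. It uses $O(S)$ gates.

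**A provisional frame.** Elect $o$ from all cells. Elect $o+v_1$ from the edge neighbours of $o$. Elect $o+v_2$ from the two edge neighbours of $o$ that are diagonally adjacent to $o+v_1$. Then apply the preceding step.

**Reading from a chosen neighbour.** Colour $\mathbb Z_S$ greedily by a map $\chi$ with five values, so that any three consecutive points have different colours. The 25 colours $(\chi(i),\chi(j))$ are then distinct on every block.

For $\delta\in\{-1,0,1\}^2$, one gate reading $X$ and $Y$ computes the bit $I^\delta_\alpha$, which says that $f(u)+\delta$ has colour $\alpha$. For $\delta\ne0$, the value of a bit $w$ at the neighbour with coordinates $f(u)+\delta$ is

$$\bigvee_\alpha\Big(I^\delta_\alpha\wedge\big[A(w\wedge I^0_\alpha)\ge1\big]\Big).$$

Such a *shift* costs $O(1)$ gates.

**Alignment.** Name cells by their provisional coordinates, and let $\mathbf e_1,\mathbf e_2$ be the coordinate vectors. Let $\varphi$ be the latched planes, and $\varphi^0$ the planes of $y^0$ in its own coordinates. A cell $u$ *matches* with a square symmetry $r$ if

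$$\varphi(u+ra)=\varphi^0(a)\qquad\text{for all }a\in\Lambda.$$

For each $r$, a total of $\kappa(S-1)$ shifts supplies $u$ with all the values $\varphi(u+ir\mathbf e_1)$. For each $j$, one gate $Q_j$ tests whether these equal $\varphi^0(i,j)$ for all $i$. The recursion

$$Q^*_S=1,\qquad Q^*_j(u)=Q_j(u)\wedge Q^*_{j+1}(u+r\mathbf e_2)$$

then gives the match bit $Q_0^*$. This uses $O((\kappa+1)S)$ gates in $O(S)$ layers.

One flood determines whether any cell matches. Elect a cell $u$ from those that match, or from all cells if none does. The winner takes its first matching $r$, or the identity if it has none. Use shifts to mark $u+r\mathbf e_1$ and $u+r\mathbf e_2$, and build the *final frame* $f$ from these three cells.

If the latched planes are those of $y^0$, a match exists and $\varphi^0\circ f=\varphi^0$. By the definition of $\kappa$, we then have $f\in\operatorname{Aut}(y^0)$.

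**The check.** The bit OK, computed from the final frame with $O(S)$ gates, says that:

1. exactly one $X_i$ and one $Y_j$ are on in $u$, giving a label $f(u)=(i,j)$;
2. no cell of $B(u)$ has $X_{i'}$ on with $i'\notin\{i-1,i,i+1\}$, and likewise for $Y$;
3. for each of the eight nonzero $\delta$, some neighbour has the colour of $f(u)+\delta$.

**Lemma 4.** *These conditions hold in every cell if and only if the frame is valid.*

*Proof.* A valid frame satisfies them. Conversely, conditions 2 and 3 give, for each $\delta$, a neighbour labelled $f(u)+\delta$. So $f$ maps $B(u)$ bijectively onto $B(f(u))$. Its image is closed under adjacency, so $f$ is onto. It is therefore an automorphism of the eight-neighbour graph.

Within a block, the centre, edge cells and corners have degrees $8$, $5$ and $3$, and the edge–corner adjacencies form an 8-cycle. Hence $f$ agrees on each block with an element of $G$. Edge-adjacent blocks share a $2\times3$ rectangle, so these elements all coincide. ∎

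The circuit has four elections and one further flood, so it has

$$\nu=4\big\lceil12L/\lfloor\log_2S\rfloor\big\rceil+1$$

flood stages. Before, between and after these stages there are $O(S)$ layers of local gates, with a constant independent of $c_0$.

#### 2.2.5 Display

Let $t$ be the number of steps between images. Let $m(N)$ be the integer nearest to $2N/(qt)$, clipped to $[1,M]$. Two layers of $O(M)$ gates compute the bits $[m(N)=m]$.

Write $m-1=\mu m_1+m_2$, where $\mu=\lceil\sqrt M\rceil$ and $0\le m_1,m_2<\mu$. A third layer computes

$$U_{i,m_1}=X_i\wedge[m(N)\text{ has first digit }m_1],\qquad V_{j,m_2}=Y_j\wedge[m(N)\text{ has second digit }m_2].$$

The last two layers are real-valued, with $y^m=0$ for $m>M$:

$$Z_{c,j,m_2}\leftarrow\operatorname{clamp}\Big(\sum_{i,m_1}y_c^{\mu m_1+m_2+1}(i,j)\,U_{i,m_1}+V_{j,m_2}-s\Big),\qquad x_c\leftarrow\operatorname{clamp}\Big(\sum_{j,m_2}Z_{c,j,m_2}\Big).$$

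If $V_{j,m_2}=0$, then $Z_{c,j,m_2}$ becomes zero. Otherwise it becomes the selected pixel value. Once a valid frame $f$ has settled, cell $u$ therefore displays exactly $y^{m(N)}(f(u))$, where $N$ is its counter five updates earlier. The display uses $O(S\sqrt M+M)=O(S\sqrt M)$ channels.

#### 2.2.6 Choice of parameters

Define

$$\theta_0=J\tau,\qquad n_j=\big(J+1+\lceil2\theta_j/D\rceil\big)\tau,\qquad\theta_{j+1}=n_j+2\tau.$$

Let $L$ be least such that $S^4n_0^2\rho^{L-1}\le1/(8S)$. This fixes $\nu$. Put

$$n_*=\theta_{\nu+1},\qquad t=n_*+2\tau+\lceil56q^{-2}M\ln S\rceil.$$

Let $N_{\max}$ be the least number that is at least $Mt$ and is one less than a power of two. Put

$$n_\dagger=\big(J+\lceil2N_{\max}/D\rceil+2\nu+3\big)\tau.$$

Uniformly in $c_0$, we have $n_0=O(D)$, $L=O(\log D)$, $\nu=O(\log D/\log S)$ and $\theta_{j+1}=O(\theta_j)$. Hence $n_\dagger\le D^{O(1)}$. We can therefore fix $c_0$ so large that $D$ exceeds $L$, $5$ and the number of local layers in each part of the frame circuit, and that

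$$\mathbb P(\text{some window in the first }3n_\dagger\text{ steps is bad})\le3n_\dagger S^2\exp(-3D)\le\frac1{8S}.\tag{1}$$

With $c_0$ fixed, $\nu=O(1)$, $n_*=O(S)$ and $n_\dagger=O(Mt)$. Adding up the channels gives $C=O((\sqrt M+\kappa)S)$.

Finally put $d=S^2C$, and let $\Gamma$ be the least even integer with $\Gamma\ge(6d+2)^{24/q}$. This is polynomial in $S$.

## 3 Results

### 3.1 Image morphing

**Theorem 1.** *For any images $y^0,\dots,y^M$, the NCA of Section 2.2 has*

$$C=O\big((\sqrt M+\kappa)S\big),\qquad t=O(S+M\log S).$$

*Start it from $y^0$ with hidden channels zero. With probability at least $1-1/S$, there is a $g\in\operatorname{Aut}(y^0)$ such that the observable channels equal $y^m\circ g$ at step $mt$ for every $1\le m\le M$, and equal $y^M\circ g$ at all later steps.*

If $y^0$ has no symmetry, or the targets share its symmetries, the targets themselves appear with zero error. Otherwise $g$ is unavoidable for isotropic kernels, because outputs related by a symmetry of the input are equally likely. The mask is also essential: with $p=0$, the state would keep every symmetry of $y^0$. Since the rule is $G$-equivariant, translating, rotating or reflecting the input by an element of $G$ transforms the outputs with it.

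We first show that the coordinates form correctly.

**Lemma 5.** *From any fresh state, with probability at least $1-1/(4S)$, no cell ever fires and the circuit settles permanently on a valid frame $f$ by step $n_*$. If the latched planes are those of $y^0$, then also $f\in\operatorname{Aut}(y^0)$.*

*Proof.* Suppose that all windows up to $n_*$ are good, and that no two distinct cells have equal registers at any pair of steps in $[\tau,n_0]$. By (1), Lemma 2 and the choice of $L$, this has probability at least $1-1/(4S)$.

At step $n$ every counter is at most $(n+\tau)/2$. So $T_j$ is off everywhere before step $\theta_j$, and $T_{\rm end}$ is off up to step $n_*$. No cell fires in this period. By Lemma 3, all alarms have ended by step $J\tau=\theta_0$, after which the counters never decrease.

Between steps $J\tau$ and $n_j$ each cell updates at least $2\theta_j+D$ times, so $T_j$ is on everywhere by step $n_j$. In particular, the identifiers are latched by step $n_0$ and are distinct. The gates before the first flood stage settle by step $\theta_1$.

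Suppose that the inputs to stage $j$ have settled by step $\theta_j$. Its floods are zero until then, so they take the correct values by step $n_j+\tau$. The following local gates settle by step $n_j+2\tau=\theta_{j+1}$. By induction, at step $n_*$ the circuit has the values described in Section 2.2.4, and OK is on everywhere.

While OK is on everywhere, no cell fires. While no cell fires, the flags $T_0,\dots,T_\nu$ stay on and the circuit is unchanged. Both statements therefore hold for ever. ∎

*Proof of Theorem 1.* If the first window is good, the state at step $\tau$ is fresh and the planes of $y^0$ are latched. By Lemma 5, a frame $g\in\operatorname{Aut}(y^0)$ settles by step $\tau+n_*$, and no cell is ever alarmed. One more good window ensures that every cell updates at least five times between then and step $t$.

Let $k$ be the number of updates of a given cell in the first $mt$ steps. By Hoeffding's inequality,

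$$\mathbb P\big(|k-qmt|>qt/4\big)\le2\exp\big(-q^2t/(8M)\big)\le2S^{-7}.$$

The sum over all cells and all $m\le M$ is at most $2S^{-3}\le1/(8S)$.

Outside this event, the value displayed at step $mt$ comes from the counter value $N=\lfloor(k-6)/2\rfloor$. Here five updates are display delay and one is the cell's initial update. We have

$$|2N-qmt|\le qt/4+7<qt/2,$$

so $m(N)=m$. After step $Mt$ the index stays at $M$, because the counters never decrease. The failure probabilities total at most $1/(8S)+1/(4S)+1/(8S)<1/S$. ∎

#### 3.1.1 Effect of model hyperparameters

The next bounds hold for any $K$ fixed $3\times3$ kernels, any locally Lipschitz activation and any mask probability. Hidden channels start at zero.

**Theorem 2.**

1. *Fix $y^0$, and suppose that $4(K+1)C^2+C<C_0MS^2$. For Lebesgue-almost every $(y^1,\dots,y^M)$, no choice of weights displays $y^1\circ g,\dots,y^M\circ g$ with positive probability, for any $g\in G$ and at any steps.*
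2. *There are images $y^0,y^1$ such that, for $t<\lfloor S/2\rfloor-1$, every NCA started from $y^0$ displays an image $y^1\circ g$ with $g\in\operatorname{Aut}(y^0)$ at step $t$ with probability at most $1/2$.*

*Proof.* For part 1, the network has $4(K+1)C^2+C$ parameters. Fix $g$, the observation steps, and the masks up to the last of these steps. There are countably many choices. For each, the displayed sequence is a locally Lipschitz function of the parameters, with values in the higher-dimensional space $\mathbb R^{C_0MS^2}$. Its range has measure zero.

For part 2, let $y^0$ vanish except at the origin, and put $y^1(u)=\operatorname{dist}(u,0)/S$ in every channel. Then $y^1$ is invariant under $\operatorname{Aut}(y^0)$. Take cells at distances $\lfloor S/2\rfloor$ and $\lfloor S/2\rfloor-1$ from the origin. Neither is influenced by the origin within $t$ steps, so their values have the same distribution. Their targets differ, so one of them is correct with probability at most $1/2$. ∎

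Together, Theorems 1 and 2 show that **the least number of channels is $\Theta(S\sqrt M)$ for almost every sequence**. The spacing $t$ has the optimal worst-case order whenever $M\le S/\log S$.

For two generic $60\times60$ RGBA targets and four kernels, part 1 gives $C\ge38$. Models with 16 or 32 channels, as used in [2], cannot be exact on such targets, however they are trained.

### 3.2 Stability analysis

**Theorem 3.** *For the NCA of Theorem 1 and Lebesgue-almost every initial state in $\mathcal X$, almost surely there are a $g\in G$ and a finite step from which the observable channels always equal $y^M\circ g$. For a uniformly random initial state, this step has expectation $O(Mt)$.*

*The same conclusion and bound hold from any state reachable in Theorem 1, after all channels are set to zero in an arbitrary set of cells.*

A continuous gate can hover between $0$ and $1$, and such metastability cannot be removed altogether [15]. The next lemma shows that it ends exponentially fast, even though fractional values can spread between cells.

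**Lemma 6.** *For a uniformly random initial state and $n\ge48/q$,*

$$\mathbb P\big(x^{(n)}\text{ is not digital}\big)\le S^2\exp(-qn/4)+d^22^{-n}.$$

*Proof of Theorem 3.* Digital states are absorbing. By Lemma 6 and Fubini's theorem, almost every initial state almost surely becomes digital, and the expected time from a uniform start is $O(\log S)$.

After an erasure, any test still to be latched reads either a pixel of $y^0$ or zero. All gates therefore stay binary, and the state is digital once every cell has updated twice. This also takes expected time $O(\log S)$. It remains to treat an arbitrary digital state.

Call a state *locked* if there are no alarms, the counters are saturated, the flags are on, and the latches, frame circuit and display have settled with a valid frame. A locked state stays locked and displays a fixed image $y^M\circ g$.

We claim that $n_\dagger$ steps with good windows and no firing end in a locked state. Divide them as follows.

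- After $J$ windows the alarms are off, by Lemma 3.
- After $\lceil2N_{\max}/D\rceil$ more, the counters are saturated.
- One more window sets the flags and fixes the latches.
- The next $2\nu+1$ windows settle the frame circuit stage by stage, although its floods may hold incorrect values.
- In the last window every cell updates with $T_{\rm end}$ on and does not fire. So OK is on everywhere, and the frame is valid by Lemma 4. The display settles in this window too.

Now suppose that the windows in the first $3n_\dagger$ steps are good. If no cell fires in the first $n_\dagger$ steps, the state locks. Otherwise, by Lemma 3, the state is fresh $2\tau$ steps after the first firing. This is a stopping time. Lemma 5 then shows that no cell fires again, except on an event of probability at most $1/(4S)$. By the claim, the state locks within a further $n_\dagger$ steps.

Thus every digital state locks within $3n_\dagger$ steps with probability at least $1-1/(8S)-1/(4S)>1/2$. By the Markov property, the locking time has a geometric tail and expectation at most $6n_\dagger=O(Mt)$. ∎

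The exceptional set in Theorem 3 cannot be empty.

**Theorem 4.** *Suppose that an NCA on the periodic lattice has a continuous activation and maps a compact box $[a,b]^{S\times S\times C}$ into itself. Then some spatially uniform state is fixed under every mask. Consequently, no non-uniform image attracts all initial states, even up to lattice symmetries.*

*Proof.* When all cells update, uniform states map to uniform states, as also observed in [7]. This defines a continuous self-map of $[a,b]^C$, which has a fixed point by Brouwer's theorem. In the corresponding state every increment is zero, so the mask has no effect. ∎

This proves the conjecture of [2] on the state space used there. It also covers families of translates and non-uniform textures. Theorem 3 shows that, once translates, rotations and reflections are allowed, the obstruction can be confined to a set of measure zero.

## 4 Discussion

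One relu layer with identity and Laplacian kernels can generate any sequence of up to $S^2$ images exactly. For generic sequences, isotropy and almost-global stability cost only a constant factor in channels, since the lower bound applies to networks with neither property. The random mask supplies the symmetry breaking that the kernels lack.

These are results about what the architecture can represent. They do not show that gradient descent finds such weights, and our constants are large. Snapshots of a PDE solution may be used as targets, but we prove nothing about generalisation to other initial conditions. The construction shows a blank or irrelevant picture while it builds coordinates. It repairs damage by a global restart, so the image may reappear in a different position.

The channel lower bound concerns exact reproduction of generic targets. The number of channels needed for a given approximation error remains open, as does whether the term $\kappa S$ can be removed for every input.

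## A Supporting Information

### S1 Appendix: probabilistic estimates

**Proof of Lemma 1.** Suppose that $e(u)=k$ after $n$ steps. Trace back to the last update of $u$, move to a cell attaining the minimum in its block, and repeat. This path meets exactly $k$ updates.

There are at most $9^k\binom nk$ choices for its moves and their times. Each choice prescribes one mask at each of the $n$ steps, with $k$ ones and $n-k$ zeros. Therefore

$$\mathbb P\big(e(u)<qn/12\big)\le\sum_{k\le qn/12}9^k\binom nkq^kp^{n-k}\le18^{qn/12}(1-q/2)^n\le\exp(-qn/4),$$

using $\ln18<3$. Now sum over $u$. ∎

**Proof of Lemma 2.** The set $B(u)\setminus B(u')$ has at least three cells, so it contains some $v\ne u$. Condition on the masks of all cells other than $v$. This determines the register of $u'$, the update times of $u$, and the bits $b$ of all the other neighbours of $u$.

Equality of the registers now prescribes $b(v)$ at each of the last $L$ update times of $u$. It thus prescribes the parity of the number of updates of $v$ in $L-1$ disjoint nonempty intervals. These parities are independent. Each takes a given value with probability at most $\rho$, as is seen by conditioning on all but one mask in its interval. ∎

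**Proof of Lemma 6.** By Lemma 1, it suffices to fix masks for which every cell has progress at least $qn/12\ge4$, and to bound the volume of the initial states that are not digital at step $n$. For these masks, $s=s'=1$ everywhere at step $n$.

Divide $\mathcal X$ into finitely many polyhedra, on each of which every relu evaluated during the $n$ steps has a fixed sign pattern. We claim that on each polyhedron:

- every gate value is an affine function of the $d$ initial coordinates, with integer coefficients and integer constant term;
- if the gate's cell has progress $e\ge2$, the coefficients of its linear part are divisible by $\Gamma^{e-2}$.

A new gate value is $0$, $s$ or $\Gamma\ell-(\Gamma/2)s$. The value of $s$ is either an initial coordinate or $1$. Buffers affect gates only at a cell's first two updates, when they too equal initial coordinates. The first claim follows by induction.

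The second claim is trivial for $e=2$. An update that gives progress $e\ge3$ has $s=s'=1$. Its result is $0$, $1$ or $\Gamma\ell-\Gamma/2$, where $\ell$ involves only constants and gates of cells with progress at least $e-1$. This proves the second claim by induction.

Now restrict the initial state to a line parallel to a coordinate axis. The state after any number of steps is piecewise affine along this line. Each step evaluates at most $3d$ relu units, and each unit adds at most one breakpoint to each existing piece. After $n$ steps there are at most $(3d+1)^n$ pieces.

Consider one gate at step $n$. Any nonzero slope has magnitude at least

$$\Gamma^{qn/12-2}\ge\Gamma^{qn/24}\ge(6d+2)^n.$$

The gate takes values in $[0,1]$, so a piece with nonzero slope has length at most $(6d+2)^{-n}$. These pieces have total length at most $2^{-n}$.

Integrate over the parallel lines, and sum over the $d$ axes and at most $d$ gates. Outside a set of volume at most $d^22^{-n}$, and the null set of polyhedron boundaries, every gate has zero linear part. Each gate then equals its constant term, which is an integer in $[0,1]$. The state is therefore digital. ∎
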